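# A direct proof that generating-function semantics is Kozen's semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klinkenberg, Batz, Kaminski, Katoen, Moerman and Winkler proved that their power-series semantics of probabilistic while-programs is an instance of Kozen's measure semantics. We give a half-page proof that uses no fixed-point theorem. It rests on one elementary lemma and on rearranging nonnegative series. The lemma also yields the other theorems of their paper, and the proof extends to Kozen's original language over the reals.

## 1. Previous work and what is new

The main theorem of [1] is the embedding theorem of its §4.3: for every program $P$,
$$\tau\circ[\![P]\!]=\mathfrak T(P)\circ\tau .$$
Here $[\![P]\!]$ transforms formal power series, $\mathfrak T(P)$ is Kozen's measure transformer [2], and $\tau$ turns a series into a measure.

**The known proof.** In [1], loops get their meaning from a complete lattice, continuity of an unfolding operator, and Kleene's fixed-point theorem. The embedding theorem then takes five more lemmas:

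1. $\tau$ is bijective.
2. $\tau$ and $\tau^{-1}$ are monotone and linear.
3. Conjugation by an order isomorphism is an order isomorphism of function spaces.
4. Least fixed points commute with conjugation.
5. $\tau$ commutes with guards.

Finally, the two unfolding operators are shown to be conjugate. The loop-free cases are omitted.

The textbook alternative, known as fixed-point fusion, compares Kleene iterates. It still needs complete partial orders, continuity and Kleene's theorem. A recent comparison with the semantics of [1] argues through Kleene iterates [6, Corollary C.1]. Other work builds on this semantics [4] or describes loops by occupation measures [5]. I know of no published proof of the embedding theorem that avoids this machinery.

**What is new.** The proof in §3 covers all programs and all series, including those with infinite coefficients. It also proves that both semantics exist. Of the five lemmas above it retains only the last, which takes one line. It uses no inverse of $\tau$, no lattice theory, no conjugation, and no monotonicity, continuity or linearity of programs.

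The reason is that the loop equation $\psi(x)=a(x)+\psi(b(x))$ never applies the loop body to the unknown $\psi$. Its least solution can therefore be written down for *arbitrary* maps $a$ and $b$.

The resulting series for a loop is classical [2, 3]. It also appears in the appendix of [1], where it is derived from Kleene's theorem and is not used for the embedding. The contribution here is to prove it first, with no hypotheses on $a$ and $b$, and to let it replace the fixed-point theory.

Sections 2 and 3 are the complete proof. The remaining sections are supplements:

- §4 derives the other theorems of [1].
- §5 extends the embedding to Kozen's unmodified language.
- The appendix treats the phase-type proposition that [1] states without proof. One direction is true and the other needs correction.

## 2. Definitions and statement

Arithmetic is in $[0,\infty]$, with $0\cdot\infty=0$. We freely regroup, reorder and scale series of nonnegative terms. Juxtaposition of maps denotes composition.

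Let $S=\mathbb N^k$ be the set of states. Let $\mathsf{FPS}$ be the set of series $F=\sum_{\sigma\in S}F(\sigma)X^\sigma$ with coefficients in $[0,\infty]$. Let $\mathcal M$ be the set of $[0,\infty]$-valued measures on all subsets of $S$. Define
$$\tau:\mathsf{FPS}\to\mathcal M,\qquad (\tau F)(A)=\sum_{\sigma\in A}F(\sigma).$$

Series, measures, and maps into them are ordered pointwise. (The displayed definition of the order in [1] has its inequality reversed by a misprint; its proofs use the usual order.) They are closed under *combinations*, meaning finite or countable pointwise sums $\sum_n c_nf_n$ with $c_n\in[0,\infty]$.

A guard $B\subseteq S$ acts on series and on measures by
$$r_BF=\sum_{\sigma\in B}F(\sigma)X^\sigma,\qquad (e_B\mu)(A)=\mu(A\cap B).$$
An assignment $x_i:=E$ determines a map $u:S\to S$, which replaces $\sigma_i$ by the value of $E$ at $\sigma$.

The table gives the language pGCL and its two semantics as in [1]. We write $K(P)$ for the measure transformer called $\mathfrak T(P)$ there.

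| Program | $[\![\cdot]\!]:\mathsf{FPS}\to\mathsf{FPS}$ | $K(\cdot):\mathcal M\to\mathcal M$ |
|---|---|---|
| skip | $\mathrm{id}$ | $\mathrm{id}$ |
| $x_i:=E$ | $F\mapsto\sum_\sigma F(\sigma)X^{u(\sigma)}$ | $\mu\mapsto\mu\circ u^{-1}$ |
| $P;Q$ | $[\![Q]\!]\,[\![P]\!]$ | $K(Q)K(P)$ |
| $\{P\}[p]\{Q\}$ | $p[\![P]\!]+(1-p)[\![Q]\!]$ | $pK(P)+(1-p)K(Q)$ |
| if $(B)\,\{P\}$ else $\{Q\}$ | $[\![P]\!]r_B+[\![Q]\!]r_{\neg B}$ | $K(P)e_B+K(Q)e_{\neg B}$ |
| while $(B)\,\{P\}$ | least map $\psi$ with $\psi=r_{\neg B}+\psi[\![P]\!]r_B$ | least map $\psi$ with $\psi=e_{\neg B}+\psi K(P)e_B$ |

**Theorem 1.** Both semantics are well defined, and $\tau[\![P]\!]=K(P)\tau$ for every pGCL program $P$.

## 3. The proof

**Lemma.** Let $C$ be $\mathsf{FPS}$, $[0,\infty]$, or the set of measures on a measurable space. Let $D$ be a set, and let $a:D\to C$ and $b:D\to D$ be arbitrary maps. Put
$$w=\sum_{n\ge0}ab^n .$$
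Then $w=a+wb$, and every $\psi:D\to C$ with $\psi\ge a+\psi b$ satisfies $\psi\ge w$.

*Proof.* Splitting off the term $n=0$ gives $w=a+wb$. Applying the hypothesis on $\psi$ at $x,bx,b^2x,\dots$ gives
$$\psi(x)\ \ge\ a(x)+\psi(bx)\ \ge\ a(x)+a(bx)+\psi(b^2x)\ \ge\ \cdots\ \ge\ \sum_{n<N}a(b^nx).$$
Let $N\to\infty$. ∎

*Proof of Theorem 1.* By the Lemma, the two least maps in the last row of the table exist and equal
$$\sum_{n\ge0}r_{\neg B}\big([\![P]\!]r_B\big)^n\qquad\text{and}\qquad\sum_{n\ge0}e_{\neg B}\big(K(P)e_B\big)^n.\tag{1}$$
So both semantics are well defined. Say that $f$ *matches* $g$ if $\tau f=g\tau$.

(a) *Identities, guards and assignments match their counterparts.* This is clear for identities. For the other two,
$$(\tau r_BF)(A)=\sum_{\sigma\in A\cap B}F(\sigma)=(\tau F)(A\cap B),$$
$$(\tau[\![x_i:=E]\!]F)(A)=\sum_{\sigma:\,u(\sigma)\in A}F(\sigma)=(\tau F)(u^{-1}A).$$

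(b) *Composition preserves matching.* If $f,f'$ match $g,g'$, then $\tau ff'=g\tau f'=gg'\tau$.

(c) *Combinations preserve matching.* If each $f_n$ matches $g_n$, then exchanging the sums over $\sigma$ and $n$ gives
$$\tau\sum_nc_nf_n=\sum_nc_n\,\tau f_n=\Big(\sum_nc_ng_n\Big)\tau .$$

Replace the last row of the table by (1). In each row, the two entries are now built from the maps in (a) and the semantics of subprograms, by the same compositions and combinations. By induction on the program, they match. ∎

## 4. The other theorems of [1]

For a loop $W=\text{while }(B)\{P\}$, put $a=r_{\neg B}$ and $b=[\![P]\!]r_B$. The unfolding operator of [1] is $\Phi(\psi)=a+\psi b$.

**Well-definedness, unrolling and superinvariants.** The two assertions of the Lemma are the unrolling identity and the superinvariant theorem:
$$[\![W]\!]=\Phi([\![W]\!]),\qquad\qquad \Phi(\psi)\le\psi\ \Longrightarrow\ [\![W]\!]\le\psi .$$
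Since $\Phi^N(0)=\sum_{n<N}ab^n$, we also have $[\![W]\!]=\sup_N\Phi^N(0)$.

**Linearity.** Call a map *countably linear* if it preserves all combinations. Identities, guards and assignments are countably linear, by rearranging sums. So are composites and combinations of countably linear maps. By the table and (1), every $[\![P]\!]$ is countably linear. Likewise, $\Phi(\psi)=a+\psi b$ is linear, or countably linear, whenever $\psi$ is.

Two countably linear maps can be compared on monomials alone. So for a map of the form $\psi(F)=\sum_\sigma F(\sigma)f(X^\sigma)$, it suffices to check $\Phi(\psi)\le\psi$ on monomials. This is the "superinvariantlet" corollary of [1].

**$\omega$-continuity.** An increasing chain $(F_n)$ is the sequence of partial sums of some series $\sum_jG_j$ in $\mathsf{FPS}$: take successive differences, reading $\infty-\infty$ as $0$. Hence
$$[\![P]\!]\sup_nF_n=\sum_j[\![P]\!]G_j=\sup_n[\![P]\!]F_n .$$

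**Mass conservation.** Let $m(F)=\sum_\sigma F(\sigma)$. We prove $m[\![P]\!]\le m$ by induction on $P$. Assignments preserve mass, $m$ preserves combinations, and $mr_B+mr_{\neg B}=m$. These facts settle the first five rows of the table.

For a loop, the induction hypothesis gives $m\ge ma+mb$. Apply the Lemma with $C=[0,\infty]$, with $ma$ in place of $a$, and with $\psi=m$:
$$m\ \ge\ \sum_n mab^n\ =\ m[\![W]\!].\tag{2}$$

## 5. Kozen's unmodified language

The transformer $K$ of [1] adapts Kozen's semantics in two ways. Kozen has a random assignment in place of probabilistic choice. He also takes least solutions among linear operators rather than among all maps. Our proof covers his original setting as well.

Let $V$ be the space of finite signed Borel measures on $\mathbb R^{k+1}$, with the total variation norm, and let $V_+$ be its positive cone. Call the last coordinate $z$. Kozen's programs are built from Borel assignments, random assignments, sequencing, conditionals and loops. The statement $z:=\text{random}$ replaces $z$ by an independent sample, which we take uniform on $[0,1]$.

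A program $R$ denotes a positive linear operator $K_0(R)$ on $V$ of norm at most $1$. The remaining constructs follow the right column of the table. For loops, the least solution is taken among such operators, ordered pointwise on $V_+$.

Translate a pGCL program $P$ into a program $P^\circ$ of this language as follows. Extend each expression by $0$ outside $\mathbb N^k$, and read each guard $B$ as $B\times\mathbb R$. Replace skip by $z:=0$, and replace $\{P\}[p]\{Q\}$ by
$$z:=\text{random};\ \ \text{if }z<p\text{ then }(z:=0;\,P^\circ)\text{ else }(z:=0;\,Q^\circ).\tag{3}$$
Put $\tau_0F=\sum_\sigma F(\sigma)\,\delta_{(\sigma,0)}$. This map is not onto $V_+$, so the conjugation argument of [1] does not apply as it stands.

**Theorem 2.** For every pGCL program $P$ and every series $F$ of finite mass,
$$\tau_0[\![P]\!]F=K_0(P^\circ)\,\tau_0F .$$

*Proof.* First we check that the series formula holds for Kozen's loops. For a loop with guard $B$ and body $R$, put $a=e_{\neg B}$, $b=K_0(R)e_B$, and $w=\sum_nab^n$ on $D=V_+$.

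The argument for (2) shows that $w$ does not increase mass. It is additive and positively homogeneous, so $\mu\mapsto w\mu^+-w\mu^-$ extends it to a positive linear operator of norm at most $1$. By the Lemma, this operator solves the loop equation on $V_+$, hence on $V$, and lies below every positive solution. So it is the operator of the loop.

Now repeat (a)–(c) with $\tau_0$ in place of $\tau$, on series of finite mass. Programs preserve this class by §4. In (a), skip changes nothing, an assignment moves the atom at $(\sigma,0)$ to $(u(\sigma),0)$, and a guard keeps that atom exactly when $\sigma\in B$. Steps (b) and (c) are unchanged.

Finally, on input $\tau_0F$, program (3) passes $p\,\tau_0F$ to $P^\circ$ and $(1-p)\,\tau_0F$ to $Q^\circ$. On such inputs it therefore acts as $pK_0(P^\circ)+(1-p)K_0(Q^\circ)$. The same induction applies. ∎

## Appendix. The phase-type proposition

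A loop while $(B)\{P\}$ is *homogeneous-bounded* (HB) if $[\![P]\!]X^\sigma$ is a polynomial for every $\sigma\in B$, and each variable $x_i$ is of one of two kinds:

- *Homogeneous:* $B$ does not depend on $x_i$, and $[\![P]\!](X_iG)=X_i[\![P]\!]G$ for all $G$ of mass at most $1$.
- *Bounded:* $\{\sigma_i:\sigma\in B\}$ is finite.

A distribution on $\mathbb N^k$ is of *phase type* if it is the law of the total reward of a finite absorbing Markov chain whose transient states carry rewards in $\mathbb N^k$.

The proposition in §5.2 of [1] asserts that $[\![W]\!]X^\sigma$ is of phase type if and only if $W$ is equivalent to an HB loop that terminates almost surely on $\sigma$. What holds is the following.

**Proposition.**

1. If an HB loop terminates almost surely on $\sigma$, its output is of phase type and has a rational generating function.
2. Every phase-type distribution on $\mathbb N^k$ is produced by an HB loop with one extra variable, when the $k$ original variables start at $0$.
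3. The "only if" direction stated in [1] is false. It fails even if extra variables are allowed and equivalence is required only on the input $\sigma$.

*Proof.* For an HB loop, write states as $(s,h)$, where $h$ lists the homogeneous variables and $s$ the others. The guard says that $s$ lies in a finite set $B_0$. For $s\in B_0$, homogeneity gives a finite sum
$$[\![P]\!]X^{(s,h)}=\sum_{t,v}q(s;t,v)\,X^{(t,h+v)},\tag{4}$$
where the $q(s;t,v)$ are the coefficients of $[\![P]\!]X^{(s,0)}$.

*Part 1.* Start a chain at $\sigma$. A state $(s,v)$ with $s\in B_0$ has reward $(0,v)$ and moves to $(t,v')$ with weight $q(s;t,v')$. A state $(s,v)$ with $s\notin B_0$ has reward $(s,v)$ and moves to the absorbing state. Only finitely many states are reachable, and we keep only those.

By (1) and (4), the output of the loop is the sum, over absorbed paths, of the path's weight times $X^{\text{total reward}}$. The weights leaving each state sum to at most $1$ by §4. The absorbed paths have total weight $1$ by hypothesis. So no state loses mass, absorption is almost sure, and the output is of phase type.

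Let $T$ be the transient transition matrix, $\alpha$ the vector of one-step absorption probabilities, and $\Delta$ the diagonal matrix of reward monomials. The vector $G$ of reward generating functions satisfies $(I-\Delta T)G=\Delta\alpha$. Since $T^n\to0$, the polynomial $\det(I-\Delta T)$ has no zero in $[0,1]^k$. By Cramer's rule, $G$ is rational.

*Part 2.* We may assume the chain has a single initial state, by adding one with reward $0$. Number the transient states $1,\dots,\ell$ and the absorbing state $0$. Store the current state in a new variable $y$, and use the guard $1\le y\le\ell$. The body branches on $y$, adds that state's reward to the original variables, and draws the next state by nested binary choices. This loop is HB and has the required output.

*Part 3.* With truncated subtraction, consider
$$W=\text{while }(x\text{ is odd})\ \big\{\,\{x:=x+2\}\,[\tfrac12]\,\{x:=x-1\}\,\big\}.$$
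Then $[\![W]\!]X=\sum_{n\ge0}2^{-n-1}X^{2n}$. This is of phase type: take an initial state of reward $0$ and a second state of reward $2$, and from either one move to the second state or absorb, with equal probabilities.

In an HB loop started with $x=1$, equation (4) shows that either $x$ never decreases or $x$ takes only finitely many values. The output of $W$ gives positive probability to $x=0$ and has infinite support. So no HB loop produces it from $x=1$. ∎
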